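# On Fitting Arbitrary Labels with Nearly the Fewest Parameters and Uniform Lower Isometry of Tangent Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient descent on two-layer networks of width $N$, initialized at the standard neural tangent scale, for $n$ inputs in $\mathbb R^d$ with $n$ polynomial in $d$. Fitting every labeling takes at least $n$ parameters, while published guarantees for general activations need $N\gtrsim n$, which is $d$ times more. We show that $n^{1+\delta}$ parameters suffice for every fixed $\delta>0$. For any smooth non-affine activation with bounded derivatives, and for all labels at once, gradient descent on the square or logistic loss fits all but a polynomially small fraction of the data. If the slope of the activation is bounded below, or the network has a skip connection, gradient descent on the exponential or hyperbolic cosine loss fits all of it.

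The proofs rest on a lower bound for the Jacobian that holds uniformly on a ball whose radius is almost the norm of the initialization. The bound is nearly sharp, and it holds although the tangent kernel is not stable on this ball.

## 1 Introduction

We ask when gradient descent makes the network

$$
f(x;\theta)=\frac1{\sqrt N}\sum_{j=1}^N a_j\,\sigma(\langle w_j,x\rangle)
$$

interpolate data $(x_1,y_1),\dots,(x_n,y_n)$ with unit inputs. The $a_j$ are fixed random signs, and the $w_j$ are trained from independent $\mathcal N(0,I_d)$ initial values. A smooth map from fewer than $n$ parameters cannot cover $[-1,1]^n$, so $Nd\ge n$ is necessary for fitting every label vector. In experiments, little more seems to be needed (Zhang et al., 2017; Oymak and Soltanolkotabi, 2020).

The theory of kernel interpolation reaches neural networks through this question. Liang, Rakhlin and Zhai (2020) bounded the risk of minimum-norm interpolants when $n$ is a power of $d$, using a restricted lower isometry of the kernel matrix. They passed to networks through the neural tangent kernel (Jacot et al., 2018) and the convergence theorem of Du et al. (2019), which needs width of order $n^6$.

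Much work has gone into reducing this width. For smooth activations and arbitrary labels, Oymak and Soltanolkotabi (2020) proved convergence when $Nd\gtrsim n^2$, and left the gap to $Nd\gtrsim n$ open; see also Bartlett, Montanari and Rakhlin (2021). For ReLU, Razborov (2022) reached $N\gtrsim\max\{n,(n/d)^4\}$ up to logarithms, and recorded the conjecture that $Nd\gg n$ should be nearly enough. The results of Nguyen and Mondelli (2020) and Song et al. (2021) also need $N\gtrsim n$.

Narrower networks have been handled under further restrictions. These include quadratic activations with $n\lesssim d^2$ (Soltanolkotabi et al., 2019; Ge et al., 2019), labels with a large margin (Ji and Telgarsky, 2020), and dimension much larger than $n$ (Dana et al., 2025). Near $Nd\approx n$, Soudry and Carmon (2016) excluded bad differentiable local minima for leaky ReLU networks with randomly perturbed slopes. Montanari and Zhong (2022) and Bombari et al. (2022) showed that the tangent kernel has a spectral gap at initialization. Convergence then follows if the output weights are made so large that training is effectively linear (Chizat et al., 2019; Daniely, 2020). At the standard scale that argument is unavailable.

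We remove the factor $d$ that separates $N\gtrsim n$ from the parameter count, up to an arbitrarily small power.

**Theorem 1 (Informal).** *Fix $\alpha\ge1$ and $\delta\in(0,1)$, and let*

$$
d\le n\le d^{\alpha},\qquad Nd\ge n\,d^{\delta}.
$$

*Let $\sigma$ be smooth and not affine, with bounded derivatives, and let the inputs be nearly orthogonal in the sense of Assumption 1. With probability at least $1-2/n$ over the initialization, the following hold simultaneously for all labels in $[-1,1]$ (regression) or $\{\pm1\}$ (classification).*

1. *Gradient descent on the square loss fits all but a fraction $d^{-c}$ of the labels to accuracy $d^{-c}$. On the logistic loss it classifies all but a fraction $d^{-c}$ correctly.*
2. *Suppose $\inf\sigma'>0$, or the network has a linear skip connection. Then gradient descent on the exponential loss classifies every point correctly, and on the hyperbolic cosine loss it converges linearly to an exact interpolant. The Gauss–Newton flow for the square loss also converges to an exact interpolant.*

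The inputs are deterministic, and the labels may be chosen after seeing both the inputs and the initialization. We never compare the network with its linearization. Indeed, Proposition 2 shows that the smallest eigenvalue of the tangent kernel falls to order $d/n$ within distance $O(\sqrt N)$ of the initialization.

The result does not settle every form of the conjecture. It excludes ReLU. For plain gradient descent on the square loss, we prove *exact* interpolation only when $N\ge n^2d^{\delta-2}$, or when no single residual becomes polynomially large (Corollary 1).

## 2 Uniform Lower Isometry of Tangent Kernels

This section states Proposition 1, from which all our convergence results follow. Its proof is in Appendix A.

### 2.1 Setup

Fix $\alpha\ge1$ and $\delta\in(0,1)$. Throughout, $d\le n\le d^\alpha$ and $Nd\ge nd^\delta$, and we set

$$
\eta=\delta/50,\qquad m=\lfloor d^{1-\eta}\rfloor,\qquad \varepsilon=d^{-\eta/3}.
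$$

Positive constants $c,C$ depend only on $\alpha,\delta,\sigma$, and $d$ is assumed large in terms of these. Unmarked norms are Euclidean. The matrix $X\in\mathbb R^{n\times d}$ has rows $x_i$, and $X_S$ is its restriction to the rows in $S$.

**Assumption 1 (Inputs).** The $x_i$ are unit vectors, and $\|X_SX_S^\top-I\|_{\rm op}\le\varepsilon$ for every $S\subset[n]$ with $|S|\le m$.

This holds with probability at least $1-e^{-m}$ for independent uniform points on the sphere. The same is true for normalized vectors with i.i.d. centered sub-Gaussian coordinates (Appendix B).

**Assumption 2 (Activation).** The function $\sigma\in C^\infty(\mathbb R)$ is not affine, and each of its derivatives of order at least one is bounded.

Examples are tanh, softplus and GELU. We allow a skip connection:

$$
f(x;\theta)=\frac1{\sqrt N}\sum_{j=1}^N a_j\sigma(\langle w_j,x\rangle)+\kappa\langle\beta,x\rangle,\qquad \theta=(w_1,\dots,w_N,\beta),\quad\kappa\in\{0,1\}.
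$$

The initialization $\theta_0$ has independent $w_j^0\sim\mathcal N(0,I_d)$ and $\beta=0$, and the $a_j$ are independent uniform signs. We call the network **non-saturating** if $\kappa=1$ or $\inf\sigma'>0$. The second case includes smoothed leaky ReLUs.

Let $J(\theta)$ be the Jacobian of $\theta\mapsto(f(x_i;\theta))_{i\le n}$, so that $JJ^\top$ is the tangent kernel matrix. For $v\in\mathbb R^n$,

$$
\|J(\theta)^\top v\|^2=\frac1N\sum_{j=1}^N\|G_v(w_j)\|^2+\kappa\|X^\top v\|^2,\qquad G_v(w):=\sum_{i=1}^n v_i\,\sigma'(\langle w,x_i\rangle)\,x_i . \tag{1}
$$

We write $v_{>m}$ for $v$ with its $m$ largest coordinates in absolute value set to zero. Finally, let

$$
\mathcal B=\{\theta:\|\theta-\theta_0\|\le\rho\},\qquad \rho^2=Nd^{1-\delta/2}\ge nd^{\delta/2}.
$$

Since $\|\theta_0\|^2\approx Nd$, the radius of $\mathcal B$ is about $d^{-\delta/4}\|\theta_0\|$.

### 2.2 Main Technical Result

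**Proposition 1 (Uniform lower isometry).** *Under Assumptions 1 and 2, with probability at least $1-e^{-n}$, every $\theta\in\mathcal B$ and $v\in\mathbb R^n$ satisfy*

$$
\|J(\theta)^\top v\|\ge c\,\|v_{>m}\|-n^{-2}\|v\|. \tag{2}
$$

*If the network is non-saturating, then on the same event*

$$
\|J(\theta)^\top v\|\ge c\,\max\Big\{\frac{\|v\|_1}{\sqrt n},\ \sqrt{\frac mn}\,\|v\|\Big\}. \tag{3}
$$

In particular, a non-saturating network has no spurious stationary point in $\mathcal B$, for any labels and any differentiable convex loss.

Some coordinates must be discarded in (2). If $\kappa=0$ and $\sigma'(t_0)=0$, moving each neuron along $x_1$ until $\langle w_j,x_1\rangle=t_0$ makes the first row of $J$ vanish, at squared distance $O(N)$. The eigenvalue bound $cm/n$ contained in (3) is also sharp, up to the factor $d^\eta$.

**Proposition 2 (Sharpness).** *Let $\kappa=0$ and $\inf\sigma'>0$, and let the inputs be independent and uniform on the sphere. With probability at least $9/10$ there is $\theta$ with $\|\theta-\theta_0\|^2\le CN$ and $\lambda_{\min}(J(\theta)J(\theta)^\top)\le Cd/n$.*

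Thus a uniform eigenvalue bound cannot give the optimal width. It is the $\ell_1$ bound in (3) that does.

### 2.3 Proof Outline

By (1), we need $\|G_v(w_j)\|\ge c$ for many neurons $j$. This suggests the small-ball method of Koltchinskii and Mendelson (2015), which Liang, Rakhlin and Zhai (2020) applied to polynomial features. Here a union bound over $v$ costs $e^{Cn\log n}$, and there are only about $n/d$ independent neurons. Each neuron must therefore fail with probability close to $e^{-d}$, even after being moved adversarially by almost $\sqrt d$.

The obstacle is that $G_v$ can have a low-degree polynomial part of size about $\sqrt{n/d}$. This part produces the large eigenvalues of the kernel, and it defeats direct concentration and perturbation arguments. We proceed in three steps.

*Step 1: small balls.* If $G_v$ is small on a set of Gaussian measure $u$, then with probability at least $u^{2^L}$ it is small at all vertices of a random $L$-dimensional parallelepiped. The alternating sum over the vertices annihilates low-degree polynomials. What remains is a sum of nearly independent vectors, whose norm concentrates. This is Weyl differencing, used for anti-concentration by Costello, Tao and Vu (2006). The moment bound we need is in the spirit of Taqqu (1977).

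*Step 2: neighborhoods.* A set of tiny measure can still be close to every point. We exclude this by approximating $\sigma'$ by a polynomial and applying Bézout's theorem to the principal minors of a Jacobian. This is a Gaussian relative of volume bounds for tubes around varieties (Wongkew, 1993; Lotz, 2015).

*Step 3: concentrated vectors.* The first two steps need $v$ to be spread out. As in Rudelson and Vershynin (2008), we separate off the large coordinates. Because $G_v$ takes values in $\mathbb R^d$, we can remove them exactly by projecting away from the corresponding inputs. Razborov (2022) also identified changes concentrated on a few inputs as a separate difficulty.

Sections 3 and 4 apply Proposition 1 to gradient descent and to least squares. Sections 5 and 6 prove those results. Appendix A proves Proposition 1, and Appendix B contains the remaining arguments.

## 3 Application to Gradient Descent

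Let $\mathcal L(\theta)=\sum_i\ell(f(x_i;\theta),y_i)$, and consider

$$
\theta_{t+1}=\theta_t-h\nabla\mathcal L(\theta_t),\qquad 0<h\le n^{-1}d^{-\delta}.
$$

For $y\in\{\pm1\}$ we use the logistic loss $\log(1+e^{-yu})$ and the exponential loss $e^{-yu}$. For $y\in[-1,1]$ we use the square loss $\frac12(u-y)^2$ and the hyperbolic cosine loss

$$
\ell_A(u,y)=A^2\Big(\cosh\frac{u-y}{A}-1\Big),\qquad 1\le A\le d^{\delta/5}.
$$

When $|u-y|\le A$, this equals the square loss up to a factor $1+O((u-y)^2/A^2)$. For $A=d^{\delta/5}$, the two differ appreciably only on polynomially large residuals.

Each $f(x_i;\theta_0)$ is a normalized sum of independent centered sub-Gaussian variables. Hence the event $\mathcal E$ on which Proposition 1 holds and

$$
\max_i|f(x_i;\theta_0)|\le C\sqrt{\log n}
$$

has probability at least $1-2/n$. This event does not involve the labels. Assumptions 1 and 2 are in force from now on.

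### 3.1 Almost All Points

**Theorem 2.** *On $\mathcal E$, for every label vector there is $t\le d^{\delta/3}/h$ with the following property.*

1. *For the square loss, the residual vector $e=(f(x_i;\theta_t)-y_i)_i$ satisfies $\frac1n\|e_{>m}\|^2\le d^{-\delta/4}$.*
2. *For the logistic loss, at most $m+4nd^{-\delta/4}$ points have $y_if(x_i;\theta_t)\le0$.*

The $m$ exceptional points are at most a fraction $d^{-\eta}$ of the sample.

### 3.2 All Points

**Theorem 3.** *Suppose the network is non-saturating. On $\mathcal E$, the following hold for every label vector.*

1. *For the exponential loss, $y_if(x_i;\theta_t)>0$ for all $i$ and all $t\ge Cn/h$.*
2. *For the loss $\ell_A$,*
$$
\mathcal L(\theta_t)\le(1-chm/n)^t\,\mathcal L(\theta_0),
$$
*and $\theta_t$ converges to a point $\theta_\infty$ with $f(x_i;\theta_\infty)=y_i$ for all $i$.*

## 4 Application to Least Squares

Write $e(\theta)=(f(x_i;\theta)-y_i)_i$.

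**Corollary 1.** *Suppose the network is non-saturating. On $\mathcal E$, the following hold for every $y\in[-1,1]^n$.*

1. *The Gauss–Newton flow $\dot\theta=-J^\top(JJ^\top)^{-1}e(\theta)$ started at $\theta_0$ exists for all time. It converges to an exact interpolant along a path of length at most $C\sqrt{n\log n}$.*
2. *Gradient descent on the square loss satisfies the conclusion of Theorem 3(2), unless $\|e(\theta_t)\|_\infty>d^{\delta/5}$ for some $t$.*
3. *If also $N\ge n^2d^{\delta-2}$, it satisfies that conclusion without exception.*

For non-saturating networks, part 3 improves the condition $Nd\gtrsim n^2$ of Oymak and Soltanolkotabi (2020) by the factor $d^{1-\delta}$. Part 2 shows that, at nearly minimal width, least squares can fail only through the growth of an individual residual.

## 5 Proof of Theorem 2

Let $q(\theta)\in\mathbb R^n$ have entries $\ell'(f(x_i;\theta),y_i)$, where derivatives of $\ell$ are taken in its first argument. Then $\nabla\mathcal L=J^\top q$. Write $\mathcal L_t=\mathcal L(\theta_t)$. On $\mathcal E$, all four losses satisfy

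$$
\mathcal L_0\le ne^{C\sqrt{\log n}}\le nd^\eta .
$$

They also satisfy $|\ell'|+|\ell''|\le C(1+\ell)$. The gradient and Hessian of each $f(x_i;\cdot)$ are bounded by $C$. So within distance one of $\theta_t$, each term $1+\ell$ changes by at most a constant factor, and

$$
\|\nabla\mathcal L\|+\|\nabla^2\mathcal L\|_{\rm op}\le C(n+\mathcal L_t).
$$

If $\mathcal L_t\le nd^\eta$, the right side is $o(1/h)$, and the step has length less than one. Taylor's formula and induction give, for all $t$,

$$
\mathcal L_{t+1}\le\mathcal L_t-\frac h2\|\nabla\mathcal L(\theta_t)\|^2 . \tag{4}
$$

Let $T=\lceil d^{\delta/3}/h\rceil$. By (4), $\sum_{t<T}h\|\nabla\mathcal L(\theta_t)\|^2\le2nd^\eta$. The Cauchy–Schwarz inequality gives, for $t\le T$,

$$
\|\theta_t-\theta_0\|^2\le 2hT\,nd^\eta\le4nd^{\delta/3+\eta}\le\rho^2 .
$$

Moreover, some $t<T$ has $\|J^\top q\|^2\le2nd^{\eta-\delta/3}$ at $\theta_t$. For both losses $\|q\|^2\le 2nd^\eta$, so (2) yields

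$$
\|q_{>m}\|^2\le Cnd^{\eta-\delta/3}\le nd^{-\delta/4}.
$$

For the square loss, $q=e$. For the logistic loss, each misclassified point has $|q_i|\ge1/2$. Both claims follow. ∎

## 6 Proofs of Theorem 3 and Corollary 1

We use the classical path-length argument. Suppose that $\|\nabla\mathcal L(\theta_s)\|\ge\phi(\mathcal L_s)$ for all $s<t$, where $\phi$ is increasing. By (4),

$$
\sum_{s<t}\|\theta_{s+1}-\theta_s\|\le2\sum_{s<t}\frac{\mathcal L_s-\mathcal L_{s+1}}{\phi(\mathcal L_s)}\le2\int_{\mathcal L_t}^{\mathcal L_0}\frac{du}{\phi(u)} . \tag{5}
$$

If the loss reaches zero, the iteration has stopped at an interpolant and there is nothing more to prove.

**Exponential loss.** Here $\|q\|_1=\mathcal L$, so (3) gives $\phi(u)=cu/\sqrt n$ on $\mathcal B$. As long as $\mathcal L_t\ge1$, the right side of (5) is at most $C\sqrt n\log n<\rho$. By induction the iterates stay in $\mathcal B$ during this period, and (4) gives

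$$
\frac1{\mathcal L_{t+1}}\ge\frac1{\mathcal L_t}+\frac{ch}{n}.
$$

Hence $\mathcal L_t<1$ after at most $Cn/h$ steps. The loss never increases, and $\mathcal L_t<1$ forces every margin to be positive.

**Hyperbolic cosine loss.** We have $|\ell_A'|\ge\ell_A/A$ and $(\ell_A')^2\ge2\ell_A$. Therefore

$$
\|q\|_1\ge\mathcal L/A,\qquad\|q\|^2\ge2\mathcal L . \tag{6}
$$

By (3), we may take $\phi(u)=cn^{-1/2}\max\{u/A,\sqrt u\}$ on $\mathcal B$. The integral of $1/\phi$ over $(0,\mathcal L_0]$ is at most $CA\sqrt n\log n=o(\rho)$. So the iterates never leave $\mathcal B$, and their path has finite length. On $\mathcal B$, (3) and (6) give $\|\nabla\mathcal L\|^2\ge c(m/n)\mathcal L$, and (4) yields the stated rate. This proves Theorem 3.

**Square loss.** If $\|e(\theta_t)\|_\infty\le A=d^{\delta/5}$ for all $t$, then (6) holds along the trajectory, and the preceding argument applies. Without this condition we may still take $\phi(u)=c\sqrt{mu/n}$. The path length is then at most

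$$
C\sqrt{n\mathcal L_0/m}\le Cnd^{\eta-1/2}.
$$

If $N\ge n^2d^{\delta-2}$, this is less than $\rho\ge nd^{\delta/4-1/2}$. Parts 2 and 3 of Corollary 1 follow.

**Gauss–Newton flow.** By (3), the vector field is smooth on $\mathcal B$. Along the flow, $e(\theta_t)=\exp(-t)\,e(\theta_0)$. With $v=(JJ^\top)^{-1}e$,

$$
\|J^\top v\|^2=\langle v,e\rangle\le\|v\|_1\|e\|_\infty\le C\sqrt n\,\|J^\top v\|\,\|e\|_\infty .
$$

The speed is therefore at most $C\exp(-t)\sqrt{n\log n}$. The flow stays in $\mathcal B$ and converges to an interpolant. ∎

## 7 Discussion

For non-saturating networks, $n^{1+\delta}$ parameters are enough for gradient descent to fit every labeling from a standard initialization. The exponent of $n$ cannot be below one for real labels. The reason for success is that the Jacobian stays nondegenerate in an $\ell_1$ sense on a large ball, even where the tangent kernel loses its spectral gap.

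The main remaining question concerns the square and logistic losses. We do not know whether adversarial labels can drive a few residuals so high that gradient descent leaves $\mathcal B$ before correcting them. The exponential and hyperbolic cosine losses rule this out by their growth.

Smoothness of $\sigma$ is essential to our use of Bézout's theorem, so ReLU and leaky ReLU need another argument. It would also be useful to replace $d^\delta$ by a constant and to train the output layer. Since the labels are arbitrary, we make no claim about test error.

## Appendix A. Proof of Main Proposition

### A.1 Preparation

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$, and set

$$
k=d^{1-2\eta},\qquad r=d^{1/2-11\eta},\qquad s=\lceil d^{1-7\eta}\rceil .
$$

For $S\subset[n]$, let $\Pi_S$ be the orthogonal projection onto $\{x_i:i\in S\}^\perp$. Call $(S,v)$ **admissible** if

$$
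|S|<m,\qquad v_i=0\ \text{ for } i\in S,\qquad\|v\|=1,\qquad\|v\|_\infty^2\le1/k .
$$

We use three standard facts.

- *Gaussian moment inequality* (Maurey and Pisier; see Pisier, 1986). For Lipschitz $F$, a standard Gaussian vector $Z$ and $p\ge2$,
$$
\|F(Z)-\mathbb EF(Z)\|_{L^p}\le C\sqrt p\,\big\|\,\|\nabla F(Z)\|\,\big\|_{L^p}.
$$
- *Jackson's and Markov's inequalities* (DeVore and Lorentz, 1993). For $D\ge j$, a function $\varphi\in C^j[-a,a]$ is within $C_j(a/D)^j\|\varphi^{(j)}\|_\infty$ of a polynomial of degree at most $D$. Any such polynomial $\pi$ satisfies $\|\pi'\|_\infty\le D^2\|\pi\|_\infty/a$ on $[-a,a]$.
- *Bézout's theorem.* A system of $j$ polynomial equations of degree at most $D$ in $j$ variables has at most $D^j$ nondegenerate solutions.

**Lemma 1.** *Let $u\in\mathbb R^d$ and $v\in\mathbb R^n$.*

(a) *If $|S|\le m$ and $b\in\mathbb R^S$, then $\frac12\|b\|^2\le\|\sum_{i\in S}b_ix_i\|^2\le2\|b\|^2$ and $\sum_{i\in S}\langle u,x_i\rangle^2\le2\|u\|^2$.*

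(b) $\|X\|_{\rm op}^2\le4n/m$.

(c) $\sum_iv_i^2\langle u,x_i\rangle^2\le2\|u\|^2\big(\|v\|_\infty^2+\|v\|^2/m\big)$.

(d) *If $|S|<m$ and $i\notin S$, then $\|\Pi_Sx_i\|^2\ge1/2$.*

*Proof.* Part (a) follows from Assumption 1. For (b), split $[n]$ into $\lceil n/m\rceil$ blocks and apply (a).

For (c), order the indices by decreasing $|v_i|$ and split them into consecutive blocks of size $m$. In each block after the first, $v_i^2$ is at most the average over the preceding block. Apply (a) to each block and sum.

For (d), the vector $\Pi_Sx_i$ is a combination of at most $m$ inputs in which $x_i$ has coefficient one. Apply (a). ∎

### A.2 Alternating Differences

Fix $L=1+\lceil7\alpha/\eta\rceil$, so that $(8\varepsilon)^{(L-1)/2}\le1/n$. Let $z_l^0,z_l^1$, for $l\in[L]$, be independent standard Gaussian vectors in $\mathbb R^d$. Put

$$
w^\omega=L^{-1/2}\sum_{l=1}^Lz_l^{\omega_l},\qquad\omega\in\{0,1\}^L .
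$$

Each $w^\omega$ has law $\gamma$. Take $\varphi\in\{\sigma',\sigma''\}$ and $I\subset[L]$ with $|I|\ge L-1$. Fix the coordinate of $\omega$ outside $I$, if there is one, and define

$$
\zeta_i=\sum_{\omega_I\in\{0,1\}^I}(-1)^{|\omega_I|}\varphi(\langle w^\omega,x_i\rangle). \tag{7}
$$

These variables are bounded by a constant. The next lemma shows that they behave like independent centered variables up to moments of order $m$.

**Lemma 2.**

(a) *Let $i_1,\dots,i_j$ be distinct, with $j\le m$. Let $e_1,\dots,e_j$ be positive integers, exactly $j_1$ of which equal one. Then*

$$
\Big|\mathbb E\prod_{a=1}^j\zeta_{i_a}^{e_a}\Big|\le C_1^{\,e_1+\dots+e_j}\,n^{-j_1}.
$$

(b) *For $b\in\mathbb R^n$ and even $p\le m$, we have $\|\sum_ib_i\zeta_i\|_{L^p}\le C\sqrt p\,\|b\|$.*

*Proof.* (a) Let $\Gamma$ be the Gram matrix of $x_{i_1},\dots,x_{i_j}$. For $l\in[L]$ and $o\in\{0,1\}$, represent the vector $(\langle z_l^o,x_{i_a}\rangle)_{a\le j}$ in law as

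$$
\sqrt{1-\varepsilon}\,U_l^o+V_l^o,\qquad U_l^o\sim\mathcal N(0,I_j),\quad V_l^o\sim\mathcal N(0,\Gamma-(1-\varepsilon)I_j),
$$

with all these vectors independent. Assumption 1 gives $0\preceq\Gamma-(1-\varepsilon)I_j\preceq2\varepsilon I_j$.

Conditionally on the $V$'s, the variables $\zeta_{i_a}$ are independent. Let $\bar\varphi(t)=\mathbb E\varphi(t+\sqrt{1-\varepsilon}\,g)$, where $g$ is standard normal. Then

$$
\mathbb E[\zeta_{i_a}\mid V]=\sum_{\omega_I}(-1)^{|\omega_I|}\,\bar\varphi\Big(L^{-1/2}\sum_lV_{l,a}^{\omega_l}\Big).
$$

This is a finite difference of order $|I|$. Its absolute value is therefore at most $\|\varphi^{(|I|)}\|_\infty\prod_{l\in I}|V^1_{l,a}-V^0_{l,a}|$. Use this bound when $e_a=1$, and boundedness when $e_a\ge2$.

Suppose $j_1\ge1$, and fix $l$. The vector of differences $V^1_{l,a}-V^0_{l,a}$ over the indices with $e_a=1$ is centered Gaussian, with covariance at most $4\varepsilon I$. By the arithmetic–geometric mean inequality,

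$$
\mathbb E\prod_{a:\,e_a=1}|V^1_{l,a}-V^0_{l,a}|\le(4\varepsilon)^{j_1/2}\,\mathbb E(\chi^2_{j_1}/j_1)^{j_1/2}\le(8\varepsilon)^{j_1/2}.
$$

The last step uses $\mathbb E(\chi^2_{j_1})^{j_1}=j_1(j_1+2)\cdots(3j_1-2)\le(2j_1)^{j_1}$. Multiplying over the independent indices $l\in I$ proves (a).

(b) Scale $b$ so that $C_1\|b\|=\sqrt p$. The $p$ largest coordinates contribute at most $C\sqrt p\,\|b\|$ deterministically. After deleting them, $C_1|b_i|\le1$ for every $i$. The multinomial expansion and (a) give

$$
\mathbb E\Big(\sum_ib_i\zeta_i\Big)^p\le p!\prod_i\Big(1+\frac{C_1|b_i|}n+\sum_{e\ge2}\frac{(C_1|b_i|)^e}{e!}\Big)\le p!\exp\Big(\frac{C_1\|b\|_1}n+C_1^2\|b\|^2\Big)\le p!\,e^{2p}.
$$

Taking $p$-th roots and undoing the scaling proves (b). ∎

### A.3 Small Ball Property

**Lemma 3.** *There is a constant $c_0>0$ such that every admissible $(S,v)$ satisfies*

$$
\gamma\{w:\|\Pi_SG_v(w)\|\le2c_0\}\le\exp(-d^{1-5\eta}).
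$$

*Proof.* Write $\Pi=\Pi_S$. Let $\xi_i$ be the variable (7) with $\varphi=\sigma'$ and $I=[L]$, and set

$$
Y=\sum_{\omega}(-1)^{|\omega|}\,\Pi G_v(w^\omega)=\sum_iv_i\xi_i\,\Pi x_i .
$$

*Step 1. The second moment.* The number $\tau=\mathbb E\xi_i^2$ depends only on $\sigma$ and $L$. If it were zero, all differences of $\sigma'$ of order $L$ would vanish, by continuity. Then $\sigma'$ would be a bounded polynomial, and $\sigma$ would be affine. So $\tau>0$. By Lemmas 1(d) and 2(a),

$$
\mathbb E\|Y\|^2\ge\tau/2-Cn^{-2}\|v\|_1^2\ge\tau/2-C/n . \tag{8}
$$

*Step 2. The gradient.* Up to a factor $\pm L^{-1/2}$, the derivative of $Y$ with respect to $z_l^o$ is

$$
M=\sum_iv_i\zeta_i\,(\Pi x_i)x_i^\top,
$$

where $\zeta_i$ is (7) with $\varphi=\sigma''$, $I=[L]\setminus\{l\}$ and $\omega_l=o$. Let $p$ be the largest even integer not exceeding $m$.

Fix unit vectors $u,u'$. Then $u^\top Mu'=\sum_ib_i\zeta_i$ with $b_i=v_i\langle\Pi u,x_i\rangle\langle u',x_i\rangle$. Let $I_0$ consist of the $m$ indices with the largest $|\langle u',x_i\rangle|$. Lemma 1(a) and Cauchy–Schwarz give

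$$
\sum_{i\in I_0}|b_i|\le2k^{-1/2}.
$$

Outside $I_0$ we have $\langle u',x_i\rangle^2\le2/m$, so Lemma 1(c) gives

$$
\sum_{i\notin I_0}b_i^2\le\frac2m\cdot2\Big(\frac1k+\frac1m\Big)\le\frac8{mk}.
$$

By Lemma 2(b), $\|u^\top Mu'\|_{L^p}\le Ck^{-1/2}$.

Partition the $d$ coordinates into $b_0=\lceil d/m\rceil$ groups of size at most $m$. For each group, take a $1/4$-net of its unit sphere with at most $9^m$ points. The norm of $M$ is at most $b_0$ times the largest norm of one of its blocks. Hence it is at most $2b_0\max|u^\top Mu'|$, where the maximum is over at most $b_0^2\,81^m$ pairs of net points. It follows that

$$
\big\|\,\|M\|_{\rm op}\big\|_{L^p}\le2b_0\,(b_0^2\,81^m)^{1/p}\,Ck^{-1/2}\le Cd^{2\eta-1/2}.
$$

*Step 3. Concentration.* The Gaussian moment inequality now gives

$$
\big\|\,\|Y\|-\mathbb E\|Y\|\,\big\|_{L^{p'}}\le C\sqrt{p'}\,d^{2\eta-1/2},\qquad2\le p'\le p .
$$

Taking $p'=2$ and using (8), we get $\mathbb E\|Y\|\ge\frac23\sqrt\tau$. Taking $p'=cd^{1-4\eta}$ and applying Markov's inequality, we get

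$$
\mathbb P\big(\|Y\|\le\sqrt\tau/2\big)\le\exp(-cd^{1-4\eta}). \tag{9}
$$

*Step 4. Removing the differences.* Set $c_0=2^{-L-2}\sqrt\tau$, and let $F$ be the set in the statement of the lemma. Applying Cauchy–Schwarz once for each $l\in[L]$ gives

$$
\gamma(F)^{2^L}\le\mathbb P\big(w^\omega\in F\text{ for all }\omega\big).
$$

On the event on the right, $\|Y\|\le2^{L+1}c_0=\sqrt\tau/2$. The lemma follows from (9), since $L$ is a constant. ∎

### A.4 From Small Balls to Neighborhoods

**Lemma 4.** *Let $\psi:\mathbb R^d\to\mathbb R^d$ be a polynomial map of degree at most $D$. Let $E$ be a compact set on which $\|w\|\le R$, $\|\psi(w)\|\le r'$ and $\|\nabla\psi(w)\|_{\rm op}\le\Lambda$. If the integer $j_0$ satisfies $j_0^{3/2}\ge27Dr'd$, then*

$$
\gamma\{w+\psi(w):w\in E\}\le e^{Rr'}\Big(e^{-j_0}+(1+d\Lambda)^{j_0}\,\gamma(E)\Big).
$$

*Proof.* On $E$, the Gaussian density at $w+\psi(w)$ is at most $e^{Rr'}$ times the density at $w$. Use the area formula, and expand $\det(I+\nabla\psi)$ into principal minors. The left side is then at most

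$$
e^{Rr'}\sum_{H\subset[d]}\int_E\big|\det(\nabla\psi)_{H,H}\big|\,d\gamma .
$$

The terms with $|H|\le j_0$ sum to at most $\sum_{j\le j_0}(d\Lambda)^j\gamma(E)\le(1+d\Lambda)^{j_0}\gamma(E)$.

Now let $|H|=j>j_0$, and fix the coordinates of $w$ outside $H$. The map $w_H\mapsto\psi_H(w)$ is polynomial, and its Jacobian determinant is the minor in question. It sends the corresponding slice of $E$ into a ball of radius $r'$ in $\mathbb R^j$, whose volume is at most $(2\pi e/j)^{j/2}(r')^j$.

By Bézout's theorem, each value has at most $D^j$ nondegenerate preimages. The Gaussian density in $\mathbb R^j$ is at most $(2\pi)^{-j/2}$. Applying the area formula on each slice and integrating over the other coordinates,

$$
\int_E\big|\det(\nabla\psi)_{H,H}\big|\,d\gamma\le\Big(\frac{\sqrt e\,Dr'}{\sqrt j}\Big)^j .
$$

There are at most $(ed/j)^j$ sets of size $j$. Their total contribution is at most $(e^{3/2}Dr'd/j^{3/2})^j\le6^{-j}$. The sum over $j>j_0$ is at most $e^{-j_0}$. ∎

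**Lemma 5.** *For every admissible $(S,v)$,*

$$
\gamma\big\{z:\ \|\Pi_SG_v(w)\|\le c_0/2\ \text{ for some }w\text{ with }\|w-z\|\le r\big\}\le e^{-s}.
$$

*Proof.* Write $\Pi=\Pi_S$ and $B=d^{\eta/4}$.

*Step 1. Typical points.* Call $z$ typical if $\|z\|\le2\sqrt d$ and fewer than $s$ indices satisfy $|\langle z,x_i\rangle|>B/2$. For $|T|=s$, Lemma 1(a) shows that $\|X_Tz\|^2$ is stochastically dominated by $2\chi_s^2$. The atypical points therefore have measure at most

$$
e^{-d/2}+n^s\,\mathbb P(\chi_s^2\ge sB^2/8)\le e^{-2s}.
$$

If $\|w-z\|\le r$, then fewer than $s$ indices satisfy $|\langle w-z,x_i\rangle|>B/2$. This follows from Lemma 1(a), because $sB^2/4>2r^2$. So for typical $z$ and any such $w$, the set

$$
T(w)=\{i:|\langle w,x_i\rangle|>B\}
$$

has at most $2s$ elements.

*Step 2. A polynomial substitute.* Apply Jackson's inequality with a fixed $j>4\alpha/\eta$. It gives a polynomial $\pi$ of degree at most $B^2$ with $|\pi-\sigma'|\le1/n$ on $[-2B,2B]$. Let $\nu=\lceil\log_2(3n)\rceil$. For $T\subset[n]$ with $|T|\le2s$, define

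$$
P_T(w)=\sum_{i\notin T}v_i\,\pi(\langle w,x_i\rangle)\,\Pi x_i,\qquad Q_T(w)=\frac{\|P_T(w)\|^2}{c_0^2}+\frac1n\sum_{i\notin T}\Big(\frac{\langle w,x_i\rangle}B\Big)^{2\nu}.
$$

The polynomial $Q_T$ is nonnegative and has degree at most $d^\eta$.

Suppose $|\langle w,x_i\rangle|\le2B$ for all $i\notin T$. By Lemma 1(a) and admissibility,

$$
\|P_T(w)-\Pi G_v(w)\|\le\frac{\|v\|_1}n+C\Big(\sum_{i\in T}v_i^2\Big)^{1/2}\le n^{-1/2}+C\sqrt{s/k}=o(1). \tag{10}
$$

At such $w$, Markov's inequality for $\pi$ and $\pi'$ also gives $\|\nabla^2Q_T(w)\|_{\rm op}\le d^C$.

If $Q_T(w)\le3$, then $|\langle w,x_i\rangle|\le(3n)^{1/(2\nu)}B\le2B$ for all $i\notin T$. Both preceding bounds therefore apply, and $\|\Pi G_v(w)\|\le\sqrt3\,c_0+o(1)\le2c_0$. By Lemma 3,

$$
\gamma\{Q_T\le3\}\le\exp(-d^{1-5\eta}). \tag{11}
$$

*Step 3. Covering the bad points.* Let $z$ be typical and belong to the set in the statement, with witness $w$. Put $T=T(w)$. By (10), $Q_T(w)\le2$.

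Let $w^*$ minimize $u\mapsto\|u-z\|^2+r^2Q_T(u)$ over $\mathbb R^d$. Comparing with $w$ shows that the minimum is at most $3r^2$. Thus $Q_T(w^*)\le3$ and $\|w^*-z\|\le2r$. The first-order condition is

$$
z=w^*+\psi_T(w^*),\qquad\psi_T:=\tfrac12r^2\nabla Q_T .
$$

Hence $z$ lies in the image under $\mathrm{id}+\psi_T$ of the compact set

$$
E_T=\big\{u:\|u\|\le3\sqrt d,\ \ Q_T(u)\le3,\ \ \|\psi_T(u)\|\le2r\big\}.
$$

Apply Lemma 4 with

$$
D=d^\eta,\qquad R=3\sqrt d,\qquad r'=2r,\qquad\Lambda=d^C,\qquad j_0=\lceil d^{1-6\eta}\rceil .
$$

Its hypothesis holds because $d^{3/2-9\eta}\ge54\,d^{3/2-10\eta}$. Use (11) and sum over the at most $(n+1)^{2s}$ sets $T$. The typical bad points have measure at most

$$
(n+1)^{2s}\exp(6d^{1-11\eta})\Big(e^{-j_0}+\exp\big(Cj_0\log d-d^{1-5\eta}\big)\Big)\le e^{-j_0/2}.
$$

Adding the measure of the atypical points proves the lemma. ∎

### A.5 Lower Isometry

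We now prove Proposition 1.

*Step 1. Admissible vectors.* For each $S$ with $|S|<m$, choose a $1/n$-net inside the set of vectors $v$ for which $(S,v)$ is admissible. This produces at most $2^n(3n)^n$ pairs in total.

For a fixed pair, call neuron $j$ bad if $w_j^0$ belongs to the set in Lemma 5. The initial neurons are independent, so at least $N/4$ of them are bad with probability at most $2^Ne^{-sN/4}$. Moreover,

$$
sN\ge Nd^{1-7\eta}\ge nd^{\delta-7\eta}\gg n\log n .
$$

With probability at least $1-e^{-n}$, every pair in the net therefore has fewer than $N/4$ bad neurons. We work on this event.

For $\theta\in\mathcal B$, the number of neurons with $\|w_j-w_j^0\|>r$ is at most

$$
\rho^2/r^2=Nd^{-3\eta}\le N/4 .
$$

So for each pair in the net, at least $N/2$ neurons satisfy $\|\Pi_SG_v(w_j)\|>c_0/2$. Also, $\|v-v'\|\le1/n$ implies $\|G_v(w)-G_{v'}(w)\|\le Cn^{-1/2}$ for every $w$. Consequently, for all $\theta\in\mathcal B$ and all admissible $(S,v)$,

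$$
\frac1N\sum_{j=1}^N\|\Pi_SG_v(w_j)\|^2\ge\frac{c_0^2}{18}. \tag{12}
$$

*Step 2. Arbitrary vectors.* Given $v$, start with $S=\emptyset$, and let $v_{S^c}$ denote $v$ with the coordinates in $S$ set to zero. While $|S|<m$ and $\|v_{S^c}\|_\infty^2>\|v_{S^c}\|^2/k$, add to $S$ the index of the largest remaining coordinate in absolute value. Each addition multiplies $\|v_{S^c}\|^2$ by at most $1-1/k$.

Suppose the procedure stops with $|S|<m$ and $v_{S^c}\ne0$. Then $(S,v_{S^c}/\|v_{S^c}\|)$ is admissible. Since $\Pi_SG_v=\Pi_SG_{v_{S^c}}$, equations (1) and (12) give

$$
\|J(\theta)^\top v\|\ge c\|v_{S^c}\|\ge c\|v_{>m}\| .
$$

In the remaining cases,

$$
\|v_{>m}\|\le(1-1/k)^{m/2}\|v\|\le n^{-2}\|v\|,
$$

and (2) is trivial provided $c\le1$. This proves (2).

*Step 3. Non-saturating networks.* If $\inf\sigma'>0$, then Lemma 1(a) and (b) give, for every $w$,

$$
\|G_v(w)\|\ge c\|v-v_{>m}\|-C\sqrt{n/m}\,\|v_{>m}\| .
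$$

The same lower bound holds for $\|X^\top v\|$, which covers the case $\kappa=1$. In either case, (1) and (2) give

$$
\|v\|\le C\|J^\top v\|+C\sqrt{n/m}\,\|v_{>m}\|\le C\sqrt{n/m}\,\big(\|J^\top v\|+n^{-2}\|v\|\big).
$$

Absorbing the last term yields $\|v\|\le C\sqrt{n/m}\,\|J^\top v\|$. Substituting this into (2) yields $\|v_{>m}\|\le C\|J^\top v\|$. Finally,

$$
\|v\|_1\le\sqrt m\,\|v\|+\sqrt n\,\|v_{>m}\|\le C\sqrt n\,\|J^\top v\| .
$$

This proves (3). ∎

## Appendix B. Technical Proofs

### B.1 Random Inputs Satisfy Assumption 1

Let $Z\in\mathbb R^{n\times d}$ have i.i.d. centered sub-Gaussian entries of unit variance, and let the $x_i$ be its normalized rows. In this subsection, constants may also depend on the sub-Gaussian norm.

For a fixed $S$ and a unit vector $b\in\mathbb R^S$, the coordinates of $Z_S^\top b$ are independent and sub-Gaussian with unit variance. Bernstein's inequality gives

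$$
\mathbb P\Big(\big|\|Z_S^\top b\|^2/d-1\big|>\varepsilon/8\Big)\le2e^{-c\varepsilon^2d}.
$$

Take a union bound over the sets $S$ of size $m$ and over $1/4$-nets of their unit spheres. Since $\varepsilon^2d=d^{1-2\eta/3}\gg m\log n$, with probability at least $1-e^{-m}$ we have

$$
\|Z_SZ_S^\top/d-I\|_{\rm op}\le\varepsilon/4\qquad\text{for all }|S|\le m .
$$

In particular, every squared row norm lies in $[(1-\varepsilon/4)d,(1+\varepsilon/4)d]$. Normalizing the rows gives Assumption 1. Gaussian entries give the uniform distribution on the sphere. ∎

### B.2 Proof of Proposition 2

Let $w_j$ be the projection of $w_j^0$ onto $x_1^\perp$, rescaled to have norm $\sqrt d$. Then $\mathbb E\|\theta-\theta_0\|^2\le CN$.

Condition on $x_1$ and $\theta_0$. For $x$ uniform on the sphere, reflection in $x_1^\perp$ shows that

$$
d\,\mathbb E\big[\langle x,x_1\rangle\,\sigma'(\langle w_j,x\rangle)\,x\big]=\mu x_1,\qquad\mu=d\,\mathbb E\big[\langle x,x_1\rangle^2\sigma'(\langle w_j,x\rangle)\big]\ge\inf\sigma' .
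$$

By rotation invariance, $\mu$ does not depend on $j$. Set

$$
v_1=1,\qquad v_i=-\frac{\sigma'(0)\,d\,\langle x_i,x_1\rangle}{\mu\,(n-1)}\quad(i\ge2).
$$

The first term of $G_v(w_j)$ is $\sigma'(0)x_1$, which cancels the conditional mean of the others. Those $n-1$ terms are conditionally independent, and each has second moment at most $Cd/n^2$. Hence $\mathbb E\|J(\theta)^\top v\|^2\le Cd/n$, while $\|v\|\ge1$. Markov's inequality, applied to this bound and to the bound on $\|\theta-\theta_0\|^2$, completes the proof. ∎
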